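\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\numberwithin{equation}{section}

\begin{document}

\baselineskip=15pt

\title[Approximation to Markoff extremal numbers]
{A short proof of the Roy--Zelo measures\\ of approximation to Markoff extremal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be the golden ratio and let $\xi$ be a Markoff extremal number with conjugates $\xi\pm3$. Roy and Zelo proved that $|P(\xi)+R(\xi)|\gg(1+\|P\|)^{-\gamma}\|R\|^{-\kappa}$, with explicit exponents $\kappa$, for integer polynomials $P$ of degree at most $2$ and $R$ of degree $3$, $4$ or $5$. We give a short proof, with the same exponent in degree $3$ and smaller ones in degrees $4$ and $5$. It rests on a congruence for the squares of the Markoff numbers attached to $\xi$ and on the fact that $\xi$ is badly approximable. The same tools give their counterexample in degree $6$.
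\end{abstract}

\maketitle

\section{Introduction}

We write $\|P\|$ for the maximum modulus of the coefficients of a polynomial or matrix $P$, and $H(\alpha)$ for $\|P\|$ when $P$ is the minimal polynomial over $\bZ$ of an algebraic number $\alpha$. The symbol $\{t\}$ stands for the distance from $t\in\bR$ to $\bZ$, and $\gamma=(1+\sqrt5)/2$. Suppose that $\xi\in\bR$ is not algebraic of degree $\le2$. A theorem of H.~Davenport and W.~M.~Schmidt \cite{DS} provides infinitely many algebraic integers $\alpha$ of degree $\le3$ with $|\xi-\alpha|\ll H(\alpha)^{-\gamma-1}$. Its inhomogeneous counterpart, due to Y.~Bugeaud and M.~Laurent \cite{BL}, provides for each real $\theta$ infinitely many $P\in\bZ[T]$ of degree $\le2$ with $|\theta-P(\xi)|\ll\|P\|^{-\gamma}$.

D.~Roy \cite{R1,R2} discovered that the first result cannot be improved. His examples are \emph{extremal} numbers, that is, numbers $\xi$ as above for which the system
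\[
 |x_0|\le X,\quad |x_0\xi-x_1|\le cX^{-1/\gamma},\quad |x_0\xi^2-x_2|\le cX^{-1/\gamma}
\]
has a non-zero integer solution for some fixed $c$ and every $X\ge1$. Such numbers are transcendental \cite[\S5]{R1}. The Galois conjugates of their best quadratic approximations accumulate at two points, the \emph{conjugates} of $\xi$ \cite[\S4]{R3}. A \emph{Markoff extremal number} is an extremal number with
\begin{equation}\label{eq:nu}
 \liminf_{n\to\infty}n\{n\xi\}=1/3.
\end{equation}
Our aim is to simplify the proof of the main theorem of D.~Roy and D.~Zelo on these numbers \cite[Thm.~1.1]{RZ}, which followed work of Zelo in degree at most $4$ \cite[Chap.~4]{Ze}.

\begin{theorem}[Roy and Zelo]\label{thm:main}
Let $\xi$ be a Markoff extremal number with conjugates $\xi\pm3$. There is a constant $c=c(\xi)>0$ such that
\[
 |P(\xi)+R(\xi)|\ge c\,(1+\|P\|)^{-\gamma}\,\|R\|^{-\kappa_d}
\]
whenever $P,R\in\bZ[T]$, $\deg P\le2$ and $\deg R=d\in\{3,4,5\}$. Here $\kappa_3=\gamma^4$, $\kappa_4=\gamma^{11}$ and $\kappa_5=\gamma^{12}$.
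\end{theorem}

The proof below allows one to replace $\kappa_4\approx199$ and $\kappa_5\approx322$ by $108$ and $231$. With a little more work it also yields the companion result \cite[Thm.~1.4]{RZ}, by which degree $5$ is the limit.

\begin{theorem}[Roy and Zelo]\label{thm:six}
For the same numbers $\xi$, there are a constant $c=c(\xi)>0$ and infinitely many algebraic numbers $\alpha$ with
\[
 |\xi-\alpha|\le c\,H(\alpha)^{-\gamma-1}(\log\log H(\alpha))^{-1},
\]
each a root of $2T^6+P(T)$ for some $P\in\bZ[T]$ of degree at most $2$.
\end{theorem}

We know of no proofs of these theorems besides those of \cite{RZ}. Later work of J.~Schleischitz \cite{Sc} and of Roy \cite{R4} concerns other questions on extremal numbers, namely their classical exponents in degree $3$ and weighted approximation to $(1,\xi,\xi^2)$. We do not revisit the separate bounds for $|R(\xi)|$ in \cite[Thm.~1.5]{RZ}.

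We keep the plan that \cite{RZ} takes from \cite[\S9]{R1} and \cite[\S4]{R2}. The number $\xi$ comes with a sequence of integers $m_k$, which are Markoff numbers up to sign. One shows that $\{m_kR(\xi)\}$ is asymptotically periodic, and then that it stays away from $0$. In \cite{RZ}, the first step uses nine commutation formulas and six auxiliary sequences of integers. The second requires the greatest common divisors of $m_k$ with two of these sequences. We replace both arguments by using the identities
\[
 m_{k+3}-m_{k-3}=9m_k(m_{k+1}^2-m_{k-1}^2)
 \et
 m_{k-1}m_{k+2}=m_k^2+m_{k+1}^2 .
\]
When $\deg R\le4$, the class of $m_k^2R(\xi)$ modulo $\bZ$ depends asymptotically only on the parity of $k$. So the first identity gives the period $6$ at once, and its spare factor $m_k$ allows one step of Euclidean division, which reaches degree $5$. The second identity shows that a suitable integer multiple of $m_kR(\xi)$ is close, modulo $\bZ$, to a small non-zero multiple of $\xi$. The lower bound then comes from the hypothesis \eqref{eq:nu}, and no divisibility question arises.

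The congruences for squares are, in essence, Lemmas 7.1 and 7.3 of \cite{RZ}, where they serve only in degree $6$. Our contribution is to base the whole proof on them and on \eqref{eq:nu}. Section \ref{sec:prelim} sets up the sequence $(m_k)$, Section \ref{sec:period} proves the periodicity, and Section \ref{sec:345} proves Theorem \ref{thm:main}. Section \ref{sec:six} is needed only for Theorem \ref{thm:six}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{R3}, let $\cE_3^+$ be the set of extremal numbers $\xi$ that admit an unbounded sequence of symmetric matrices $\ux_k\in\SL_2(\bZ)$, $k\ge1$, with
\begin{equation}\label{eq:def}
\begin{gathered}
 \|\ux_{k+1}\|\asymp\|\ux_k\|^\gamma,\qquad
 \|(\xi,-1)\ux_k\|\asymp\|\ux_k\|^{-1},\\
 \ux_{k+2}=\ux_{k+1}M_{k+1}\ux_k,\qquad
 M_k=\begin{pmatrix}3&(-1)^k\\-(-1)^k&0\end{pmatrix}.
\end{gathered}
\end{equation}
The only outside input to Theorem \ref{thm:main} is Roy's classification, which turns the hypothesis on $\xi$ into \eqref{eq:def}.

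\begin{theorem}[Roy \cite{R3}]\label{thm:roy}
Each Markoff extremal number is the image $g\cdot\xi^*$ of some $\xi^*\in\cE_3^+$ under a fractional linear map $g\in\GL_2(\bZ)$, and its conjugates are $g\cdot(\xi^*\pm3)$. The set $\cE_3^+$ is stable under $\xi\mapsto\pm\xi+b$ for $b\in\bZ$.
\end{theorem}

These statements are found in Theorem 7.7, in Definition 4.2, Proposition 4.9 and Corollary 4.10, and in the proof of Lemma 3.5 of \cite{R3}. We apply them as in \cite[\S2]{RZ}. If $\xi=g\cdot\xi^*$ has conjugates $\xi\pm3$, then $g$ sends the midpoint of $\xi^*\pm3$ to the midpoint of their images. By invariance of the cross-ratio, $g$ fixes $\infty$. Hence $\xi=\pm\xi^*+b\in\cE_3^+$.

\begin{notation}
From now on, $\xi$ is as in Theorem \ref{thm:main} and $(\ux_k)$ satisfies \eqref{eq:def}. Put
\[
 \ux_k=\begin{pmatrix}m_k&u_k\\u_k&v_k\end{pmatrix},\qquad
 X_k=|m_k|\asymp\|\ux_k\|,\qquad \eps=(-1)^k.
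\]
We discard an even number of initial terms so that $1\le X_1<X_2<\cdots$. Formulas are asserted whenever their indices are positive. Constants depend only on $\xi$ and on this fixed sequence. Congruences between real numbers are modulo $\bZ$.
\end{notation}

Error terms will be simplified by means of
\[
 X_{k+2}\asymp X_kX_{k+1},\qquad X_{k+3}\asymp X_kX_{k+1}^2,\qquad X_{k+2}^2\asymp X_kX_{k+3},
\]
which follow from $X_{k+1}\asymp X_k^\gamma$. Define real numbers $e_k$ and $f_k$ by
\begin{equation}\label{eq:uv}
 u_k=m_k\xi+e_k,\qquad v_k=m_k\xi^2+(2\xi+3\eps)e_k+f_k.
\end{equation}
By \eqref{eq:def}, both are $\cO(X_k^{-1})$. Thus
\begin{equation}\label{eq:quad}
 m_kP(\xi)\equiv\cO(\|P\|/X_k)\qquad(P\in\bZ[T],\ \deg P\le2).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $(n,\ell)$ be either $(k+1,k-1)$ or $(k+2,k+1)$. Then
\begin{itemize}
\item[(i)] $m_ne_k-m_ke_n=\eps m_\ell$,
\item[(ii)] $m_{k-1}+m_{k+2}=3m_km_{k+1}$ and $m_{k-1}m_{k+2}=m_k^2+m_{k+1}^2$,
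\item[(iii)] $m_ke_k=\eps/3+\cO(X_k^{-2})$,
\item[(iv)] $f_k=(e_ke_{k+1}-\eps e_{k+2})/m_{k+1}=\cO(X_{k+3}^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
The recurrence in \eqref{eq:def} and its transpose give $\ux_n=\ux_kM_k\ux_\ell$ for both pairs $(n,\ell)$. Set
\[
 U=\begin{pmatrix}1&-\xi\\0&1\end{pmatrix},\qquad
 \uy_k={}^tU\ux_kU=\begin{pmatrix}m_k&e_k\\e_k&f_k+3\eps e_k\end{pmatrix}.
\]
Since $UM_k{}^tU=M_k$, we also have $\uy_n=\uy_kM_k\uy_\ell$. The lower left entry of $\uy_k^{-1}\uy_n=M_k\uy_\ell$ is (i). The first column of $\uy_{k+2}=\uy_kM_k\uy_{k+1}$ reads
\[
 m_{k+2}=3m_km_{k+1}-\eps(m_{k+1}e_k-m_ke_{k+1}),\qquad
 e_{k+2}=\eps(e_ke_{k+1}-m_{k+1}f_k).
\]
This gives (iv) and, with (i), the first half of (ii). The second half results from evaluating each bracket by (i) in
\begin{multline*}
 m_{k+1}(m_{k+2}e_k-m_ke_{k+2})\\
 =m_{k+2}(m_{k+1}e_k-m_ke_{k+1})+m_k(m_{k+2}e_{k+1}-m_{k+1}e_{k+2}).
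\end{multline*}
Finally, (i) gives $m_ke_k=\eps m_km_{k+1}/m_{k+2}+\cO(X_{k+1}^{-2})$, and (ii) gives $m_km_{k+1}/m_{k+2}=1/3+\cO(X_k^{-2})$. This proves (iii).
\end{proof}

We also use the Markoff form of $\ux_k$ (compare \cite[Ch.~II]{Ca} and \cite[\S2]{R3}). It is the polynomial $F_k=m_kT^2+a_kT+b_k\in\bZ[T]$ with
\begin{equation}\label{eq:ab}
\begin{aligned}
 a_k&=3\eps m_k-2u_k=m_k(3\eps-2\xi)-2e_k,\\
 b_k&=v_k-3\eps u_k=m_k(\xi^2-3\eps\xi)+2\xi e_k+f_k.
\end{aligned}
\end{equation}
It satisfies $\|F_k\|\ll X_k$ and $F_k(\xi)=f_k$.

\section{Periodicity}\label{sec:period}

We first treat degree at most $4$, by multiplying two of the approximations \eqref{eq:uv}.

\begin{lemma}\label{lem:four}
Let $S=\sum_{i=0}^4s_iT^i\in\bZ[T]$ and let $(n,\ell)$ be as in Lemma \ref{lem:basic}. Then
\begin{itemize}
\item[(i)] $m_k^2S(\xi)\equiv-(\eps/3)S'(\xi)-s_3\xi-2s_4\xi^2+\cO(\|S\|/X_k^2)$,
\item[(ii)] $m_km_nS(\xi)\equiv-2\eps s_4m_\ell\xi^3+\cO(\|S\|/X_\ell)$.
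\end{itemize}
\end{lemma}

\begin{proof}
By linearity we may take $S=T^i$. By \eqref{eq:uv} and Lemma \ref{lem:basic} (iv), the integers $m_k^2$, $m_ku_k$, $u_k^2$, $u_kv_k$, $v_k^2$ equal $m_k^2\xi^i+m_ke_kw_i+\cO(X_k^{-2})$ for $i=0,\dots,4$, where
\[
 (w_0,\dots,w_4)=(0,\ 1,\ 2\xi,\ 3\xi^2+3\eps\xi,\ 4\xi^3+6\eps\xi^2).
\]
So (i) follows from Lemma \ref{lem:basic} (iii).

Since $X_n\asymp X_kX_\ell$, part (ii) for $i\le2$ follows from \eqref{eq:quad} at the index $n$. Lemma \ref{lem:basic} gives $m_ne_k=\eps m_\ell+\cO(X_\ell^{-1})$ and $m_nf_k=\cO(X_\ell^{-1})$, whence
\begin{align*}
 u_km_n\xi^2&=m_km_n\xi^3+\eps m_\ell\xi^2+\cO(X_\ell^{-1}),\\
 v_km_n\xi^2&=m_km_n\xi^4+2\eps m_\ell\xi^3+3m_\ell\xi^2+\cO(X_\ell^{-1}).
\end{align*}
By \eqref{eq:quad}, both left sides and $m_\ell\xi^2$ are $\equiv\cO(X_\ell^{-1})$. This settles $i=3,4$.
\end{proof}

Put $N_k=m_{k+1}^2-m_{k-1}^2$. We subtract the congruences (i) at the indices $k\pm1$, and we add those at the indices $k$ and $k+1$. In view of Lemma \ref{lem:basic} (ii), this gives, for $\deg S\le4$,
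\begin{align}
 N_kS(\xi)&\equiv\cO(\|S\|/X_{k-1}^2),\label{eq:diff}\\
 m_{k-1}m_{k+2}S(\xi)&\equiv-2s_3\xi-4s_4\xi^2+\cO(\|S\|/X_k^2).\label{eq:sum}
\end{align}
Division by $F_k$ carries both congruences to degree $5$. Part (ii) below is a form of \cite[Lemma 2.4 (ii)]{RZ}.

\begin{lemma}\label{lem:five}
For $R=\sum_{i=0}^5r_iT^i\in\bZ[T]$, we have
\begin{itemize}
\item[(i)] $m_kN_kR(\xi)\equiv\cO(\|R\|/X_{k-3})$,
\item[(ii)] $m_{k-1}m_km_{k+2}R(\xi)\equiv-6r_5m_k\xi^3+\cO(\|R\|/X_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomial $S=m_kR-r_5T^3F_k$ has degree at most $4$, with
\[
 \|S\|\ll X_k\|R\|\et S(\xi)=m_kR(\xi)+\cO(\|R\|/X_{k+3}).
\]
Both $N_k$ and $m_{k-1}m_{k+2}$ are $\cO(X_{k+3}/X_k)$. So replacing $m_kR(\xi)$ by $S(\xi)$ changes the left sides of (i) and (ii) by $\cO(\|R\|/X_k)$. Now (i) follows from \eqref{eq:diff}, because $X_{k-1}^2\asymp X_{k-3}X_k$. For (ii), we have $s_3=m_kr_3-r_5b_k$ and $s_4=m_kr_4-r_5a_k$, so that \eqref{eq:ab} gives
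\[
 -2s_3\xi-4s_4\xi^2=m_k\big(-6r_5\xi^3+(6\eps r_5-4r_4)\xi^2-2r_3\xi\big)+\cO(\|R\|/X_k).
\]
We conclude by \eqref{eq:sum} and \eqref{eq:quad}.
\end{proof}

We thus recover \cite[Prop.~3.2]{RZ}. The argument in degree $3$ is that of \cite[\S4]{R2}.

\begin{proposition}\label{prop:period}
Let $R\in\bZ[T]$ have degree at most $5$. Put $p=3$ if $\deg R\le3$, and $p=6$ otherwise. If $n\ge k$ and $n\equiv k\pmod p$, then
\[
 m_nR(\xi)\equiv(-1)^{n-k}m_kR(\xi)+\cO(\|R\|/X_k).
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:basic} (ii) gives
\begin{align*}
 m_{k+3}+m_k&=3m_{k+1}m_{k+2}=3m_{k+1}(3m_km_{k+1}-m_{k-1}),\\
 m_{k-3}+m_k&=3m_{k-1}m_{k-2}=3m_{k-1}(3m_km_{k-1}-m_{k+1}).
\end{align*}
Hence $m_{k+3}-m_{k-3}=9m_kN_k$, and Lemma \ref{lem:five} (i) at the index $k+3$ yields
\begin{equation}\label{eq:six}
 (m_{k+6}-m_k)R(\xi)\equiv\cO(\|R\|/X_k).
\end{equation}
If $\deg R\le4$, then Lemma \ref{lem:four} (ii), applied to $m_{k+1}m_{k+2}$, yields
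\begin{equation}\label{eq:three}
 (m_{k+3}+m_k)R(\xi)\equiv6\eps r_4m_k\xi^3+\cO(\|R\|/X_k),
\end{equation}
where $r_4$ is the coefficient of $T^4$ in $R$. We iterate \eqref{eq:six} if $p=6$ and \eqref{eq:three} if $p=3$, using $\sum_{i\ge k}X_i^{-1}\ll X_k^{-1}$.
\end{proof}

\section{Degrees 3, 4 and 5}\label{sec:345}

In this section, $R\in\bZ[T]$ has degree $d\in\{3,4,5\}$, leading coefficient $r$ and norm $H=\|R\|$. The period $p$ is as in Proposition \ref{prop:period}. Define
\[
 (q_k,h)=\begin{cases}
 (m_{k-1},\ 2)&\text{if $d=3$,}\\
 (m_{k-1}m_{k+1},\ 4)&\text{if $d=4$,}\\
 (m_{k-1}m_{k+1}m_{k+2},\ 12)&\text{if $d=5$.}
 \end{cases}
\]
In each case,
\begin{equation}\label{eq:q}
 |q_k|\asymp X_{k+d-1}/X_k^2\asymp X_{k-1}^{\gamma^d-2\gamma}.
\end{equation}

\begin{lemma}\label{lem:linear}
If $k\ge2$, $n\ge k+d-1$ and $n\equiv k+d-1\pmod p$, then
\[
 q_km_nR(\xi)\equiv\pm hr\xi+\cO(H/X_k^2).
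\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:period} and \eqref{eq:q}, we may assume that $n=k+d-1$. For $d=3$, the claim is then \eqref{eq:sum}. For $d=4$ and $d=5$, Lemmas \ref{lem:four} (ii) and \ref{lem:five} (ii) give respectively
\begin{align*}
 m_{k+1}m_{k+3}R(\xi)&\equiv2\eps rm_{k+2}\xi^3+\cO(H/X_{k+2}),\\
 m_{k+1}m_{k+2}m_{k+4}R(\xi)&\equiv-6rm_{k+2}\xi^3+\cO(H/X_{k+2}).
\end{align*}
Multiply by $m_{k-1}$ and apply \eqref{eq:sum} to the right side.
\end{proof}

\begin{proposition}\label{prop:lower}
Put $\omega=\gamma^2$ if $d=3$, and $\omega=1+\gamma^{d+5}-2\gamma^6$ if $d=4,5$. There are constants $c_1,c_2>0$ such that $\{m_nR(\xi)\}\ge c_1H^{-\omega}$ whenever $X_n\ge c_2H^\omega$.
\end{proposition}

\begin{proof}
Fix a sufficiently large constant $C>X_1$, independent of $R$, and define $j\ge2$ by $X_{j-1}<CH\le X_j$. Since $X_{j+d-2}\ll H^{\gamma^{d-1}}\le H^\omega$, it is enough to prove the lower bound for all $n\ge j+d-1$.

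By \eqref{eq:nu}, we have $\{t\xi\}\gg1/|t|$ for every non-zero integer $t$, and so $\{hr\xi\}\gg1/H$. For $k\ge j$ we have $H/X_k^2\le C^{-2}H^{-1}$. As $C$ is large, the error in Lemma \ref{lem:linear} is then at most $\{hr\xi\}/2$. Therefore
\begin{equation}\label{eq:lower}
 \{m_nR(\xi)\}\ge\frac{\{q_km_nR(\xi)\}}{|q_k|}\gg\frac1{H|q_k|}
\end{equation}
for all $k\ge j$ and all $n$ allowed by that lemma.

If $d=4$ or $5$, the values $k=j,\dots,j+5$ account for every $n\ge j+d-1$. They satisfy $X_{k-1}\ll H^{\gamma^5}$, so \eqref{eq:q} gives $H|q_k|\ll H^\omega$, as required.

If $d=3$, the values $k=j,j+1$ satisfy $H|q_k|\le HX_j\ll H^{\gamma^2}$. They account for every $n\ge j+2$ except $n=j+4,j+7,\dots$. For these, put $\theta=m_{j+4}R(\xi)$. By \eqref{eq:sum} and Lemma \ref{lem:four} (ii),
\[
 m_{j+1}\theta\equiv-2r\xi+\cO(H/X_{j+2}^2)\et m_{j+2}\theta\equiv\cO(H/X_{j+3}).
\]
Since $m_{j-1}=3m_jm_{j+1}-m_{j+2}$ and $m_j\xi\equiv-e_j$, we get $m_{j-1}\theta\equiv6re_j+\cO(H/X_{j+3})$. Proposition \ref{prop:period} turns this into
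\[
 m_{j-1}m_nR(\xi)\equiv\pm6re_j+\cO(H/X_{j+3}).
\]
As $C$ is large, Lemma \ref{lem:basic} (iii) gives $1/X_j\le|6re_j|\le3H/X_j\le1/2$. The error is $\cO(X_{j+1}^{-2})$, hence at most $1/(2X_j)$. Thus $\{m_nR(\xi)\}\ge(2X_{j-1}X_j)^{-1}\gg H^{-\gamma^2}$.
\end{proof}

The last step is the usual one, from \cite[\S9]{R1} and \cite[\S5]{RZ}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a constant $c_3>\max\{c_2,X_1\}$ and define $n$ by
\[
 X_{n-1}<c_3(1+\|P\|)H^\omega\le X_n.
\]
If $c_3$ is large enough, \eqref{eq:quad} gives $\{m_nP(\xi)\}\le(c_1/2)H^{-\omega}$. By Proposition \ref{prop:lower},
\[
 X_n|P(\xi)+R(\xi)|\ge\{m_nR(\xi)\}-\{m_nP(\xi)\}\ge(c_1/2)H^{-\omega}.
\]
As $X_n\ll(1+\|P\|)^\gamma H^{\gamma\omega}$, we obtain
\[
 |P(\xi)+R(\xi)|\gg(1+\|P\|)^{-\gamma}H^{-\gamma^2\omega}.
\]
The exponent $\gamma^2\omega$ equals $\gamma^4$ for $d=3$. For $d=4,5$, it equals $\gamma^{d+7}-2\gamma^8+\gamma^2$, which is smaller than $\gamma^{d+7}$, and in fact smaller than $108$ and $231$ respectively.
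\end{proof}

\section{Degree 6}\label{sec:six}

Following \cite[\S7]{RZ}, we show that $m_k\xi^6$ behaves like an irrational rotation along some residue class modulo $6$. There, the irrationality comes from a construction of very good rational approximations. Here it follows from Proposition \ref{prop:lower} through the next congruence.

\begin{lemma}\label{lem:sigma}
The numbers $\sigma_k=(m_{k+3}-m_{k-3})\xi^6$ satisfy
\[
 \sigma_k+\sigma_{k+3}\equiv-108\,\eps m_k\xi^3+\cO(X_{k-3}^{-1}).
\]
\end{lemma}

\begin{proof}
In this proof, all congruences hold up to $\cO(X_{k-3}^{-1})$. Multiply the formula \eqref{eq:ab} for $b_k$ by $N_k\xi^4$. The terms $b_kN_k\xi^4$, $m_kN_k\xi^5$ and $f_kN_k\xi^4$ are $\equiv0$, by \eqref{eq:diff}, Lemma \ref{lem:five} (i) and Lemma \ref{lem:basic} (iv) respectively. Hence
\[
 \sigma_k=9m_kN_k\xi^6\equiv-18e_kN_k\xi^5.
\]
Next, Lemma \ref{lem:basic} (i)--(iii) gives
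\begin{align*}
 3e_kN_k&=3\eps m_{k-1}(m_{k+1}-m_{k-2})+3m_k(m_{k+1}e_{k+1}-m_{k-1}e_{k-1})\\
 &=9\eps m_km_{k-1}^2-2\eps(m_k+m_{k-3})+\cO(X_{k-3}^{-1}).
\end{align*}
Finally, apply Lemma \ref{lem:four} (i) at the index $k-1$ to $S=m_kT^5-T^3F_k$, and use \eqref{eq:ab} and \eqref{eq:quad}. This yields
\[
 3m_km_{k-1}^2\xi^5\equiv a_k(6\xi^2-4\eps\xi^3)+b_k(3\xi-3\eps\xi^2)\equiv m_k(5\eps\xi^4-12\xi^3).
\]
Together, these three relations give
\[
 \sigma_k\equiv12\eps(m_k+m_{k-3})\xi^5-90m_k\xi^4+216\eps m_k\xi^3.
\]
Add the same congruence at the index $k+3$. The terms in $\xi^5$ cancel by \eqref{eq:six}, and by \eqref{eq:three} the others contribute $(-540+432)\eps m_k\xi^3$.
\end{proof}

\begin{proposition}\label{prop:small}
We have $\{m_k\xi^6\}\ll1/k$ for infinitely many $k$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:sigma} at the indices $k$ and $k+3$, together with \eqref{eq:three}, gives $\sigma_{k+6}\equiv\sigma_k+\cO(X_{k-3}^{-1})$. So $\sigma_k\equiv\delta_k+\cO(X_{k-3}^{-1})$ for a real sequence $(\delta_k)$ of period $6$. If all $\delta_k$ were rational, with common denominator $t$, the lemma would give $\{108\,t\,m_k\xi^3\}\to0$, against Proposition \ref{prop:lower}. Thus $\delta=\delta_{\ell+3}$ is irrational for some $\ell\ge1$. Summing the congruences for $\sigma_{\ell+3},\sigma_{\ell+9},\dots$, we find $\beta\in\bR$ with
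\[
 m_{\ell+6i}\,\xi^6\equiv\beta+i\delta+\cO(X_{\ell+6i}^{-1})\qquad(i\ge0).
\]
By Chebyshev's theorem \cite[Thm.~440]{HW}, for irrational $\delta$ and any real $\beta$ we have $\{\beta+i\delta\}<3/i$ for infinitely many $i\ge1$. The result follows.
\end{proof}

The next identity appears in \cite[Lemma 4.1]{RZ} in other notation.

\begin{lemma}\label{lem:two}
For large $k$, we have $m_{k+2}F_{k+2}+m_{k+1}F_{k+1}-m_{k+3}F_k=2$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:basic} throughout. By (ii), the left side is $AT+B$ with $A,B\in\bZ$. Since $F_k'(\xi)=3\eps m_k-2e_k$, differentiation at $\xi$ gives $A=2m_{k+3}e_k-6\eps m_{k+1}^2+o(1)$. On the other hand,
\[
 m_{k+3}e_k=3m_{k+1}(\eps m_{k+1}+m_ke_{k+2})-m_ke_k=3\eps m_{k+1}^2+o(1).
\]
So $A=0$ for large $k$. Evaluation at $\xi$ then gives
\[
 B=-m_{k+3}f_k+o(1)=3\eps m_{k+2}e_{k+2}-9m_ke_km_{k+1}e_{k+1}+o(1)=2+o(1).\qedhere
\]
\end{proof}

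We finish with the construction of \cite[Prop.~7.11]{RZ}. We deliberately take one of its integers away from the nearest one, which removes the need for a lower bound on $\{m_k\xi^6\}$.

\begin{proof}[Proof of Theorem \ref{thm:six}]
By Proposition \ref{prop:small}, there are arbitrarily large $k$ and integers $t_1,t_2,t_3$ such that the numbers $\eta_i=m_{k+i}\xi^6-t_i$ satisfy
\[
 |\eta_1|\le1,\qquad 1\le\eta_2\le2,\qquad |\eta_3|\ll1/k.
\]
Put $G=2T^6-t_2F_{k+2}-t_1F_{k+1}+t_3F_k$. By Lemma \ref{lem:two},
\[
 G=2(T^6-\xi^6)+\eta_2F_{k+2}+\eta_1F_{k+1}-\eta_3F_k.
\]
Since $\|F_k\|\asymp|F_k'(\xi)|\asymp X_k$ and $|F_k(\xi)|\ll X_{k+3}^{-1}$, we get
\[
 \|G\|\asymp|G'(\xi)|\asymp X_{k+2}\et|G(\xi)|\ll(kX_{k+3})^{-1}.
\]
A root $\alpha$ of $G$ nearest to $\xi$ therefore satisfies
\[
 |\xi-\alpha|\le6\,|G(\xi)/G'(\xi)|\ll k^{-1}X_{k+2}^{-\gamma-1}.
\]
As $\xi$ is transcendental, $H(\alpha)$ tends to infinity with $k$. The minimal polynomial of $\alpha$ divides $G$, so $H(\alpha)\ll X_{k+2}$ and $\log\log H(\alpha)\ll k$. The theorem follows.
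\end{proof}

\end{document}
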